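\documentclass{article}
\usepackage{amsmath,amssymb,amsfonts}

\def\rank{\mathrm{rank}}
\def\const{\mathrm{const}}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\newtheorem{example}{Example}
\newtheorem{definition}{Definition}

\newenvironment{proof}[1][Proof]{\noindent\textit{#1.} }{\hfill$\Box$\medskip}

\title{Billiard Trajectories through Three Points\\ of an Ellipsoid}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We prove that only finitely many trajectories of the billiard within an ellipsoid with distinct axes in $\mathbb R^d$ pass through three given points in general position, provided that the ellipsoid and the points are defined over the algebraic numbers. Without any arithmetic assumption, only finitely many periodic trajectories pass through two points in general position. This extends to all dimensions a finiteness theorem of Corvaja and Zannier for ellipses. The geometric part of the proof is a rigidity property of hyperelliptic curves of genus $g$ with $g+2$ fixed branch points, which holds along every non-constant family of such curves.
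\end{abstract}

\tableofcontents

\section{Introduction}

The billiard within an ellipsoid owes its integrability to the geometry of confocal quadrics, developed by Chasles and Jacobi. A general line in $d$-dimensional space touches $d-1$ quadrics confocal with the boundary, and it continues to touch them after each reflection. These quadrics, the {\it caustics} of the trajectory, determine a hyperelliptic curve of genus $d-1$. Kn\"orrer \cite{Kn} described the common tangent lines of the caustics in terms of the Jacobian of this curve, and Moser and Veselov \cite{MV} showed that the reflection acts on the Jacobian as a translation. Closed trajectories therefore correspond to points of finite order. In the plane, this explains the theorems of Poncelet and Cayley. In arbitrary dimension, the closure conditions were obtained by Dragovi\'c and Radnovi\'c, see \cite{DR1}.

\smallskip

Corvaja and Zannier \cite{CZ} considered a question of a different nature. Two balls are placed on an elliptical table, and a hole is made in its border. In how many ways can the first ball be shot so that it passes through the position of the second one and then falls into the hole? The number of reflections is not limited, and the first requirement alone is met by infinitely many shots. They proved that, when the balls are not at the two foci, only finitely many shots meet both requirements. The two requirements are two linear relations among sections of a one-parameter family of elliptic curves. Thus the question belongs to the theory of unlikely intersections, in the form developed by Masser and Zannier \cite{MZ} and by Barroero and Capuano \cite{BC1,BC2}.

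\smallskip

For $d\ge3$, the problem has, as far as we know, remained open. Two difficulties appear there. First, the caustics depend on $d-1$ parameters, while the theorems of \cite{BC1,BC2} concern families over a curve. Over a base of higher dimension, Gao and Habegger \cite{GH} proved the relative Manin--Mumford conjecture, but it deals with torsion only, and not with linear relations. Second, general theorems of this kind say that the solutions are not Zariski dense. To get finiteness, one has to control every subvariety of the space of caustics, including those along which the Jacobian acquires additional endomorphisms.

\smallskip

Here we prove that, in every dimension, {\it only finitely many billiard trajectories pass through three given points in general position} (Theorem \ref{th:three}). General position is an explicit condition: no point lies on a hyperplane of symmetry, and no two points lie on the same confocal quadric other than the boundary. The points may be on the boundary. The number three cannot be lowered, since infinitely many trajectories pass through two interior points (Proposition \ref{prop:infinite}). However, {\it only finitely many of these are periodic} (Theorem \ref{th:two}). Theorem \ref{th:two} holds for arbitrary real data. In Theorem \ref{th:three}, we assume that the ellipsoid and the points are given by algebraic numbers. This is needed for the estimates of Galois orbits, and we have not removed it.

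\smallskip

Both difficulties are overcome by using a special feature of the curves which come from billiards: out of their $2g+2$ branch points, $g+2$ do not depend on the trajectory. Because of that, the relevant divisors are residue divisors of explicit differentials whose derivatives with respect to the parameters are holomorphic. The growth of these derivatives shows that no endomorphism of the Jacobian can produce the relations which have to be excluded (Lemma \ref{lem:endo}). The idea of differentiating Abelian integrals with respect to parameters goes back to Manin \cite{Man}, and the rank of the Betti map of a section was studied in general by Andr\'e, Corvaja and Zannier \cite{ACZ}. The arithmetic part of the proof follows the strategy of Pila and Zannier \cite{PZ}, and uses the height inequality of Dimitrov, Gao and Habegger \cite{DGH} and the Ax--Schanuel theorem of Gao \cite{Gao2}. To make it uniform in the numbers of reflections, we combine definability with countability, as Ullmo did in \cite{Ul}.

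\smallskip

In Section \ref{sec:billiard}, we translate passing through given points into relations on a Jacobian, including the case of degenerate caustics. Section \ref{sec:curves} is devoted to families of hyperelliptic curves with $g+2$ fixed branch points. Trajectories through two points are considered in Section \ref{sec:two}, and trajectories through three points in Section \ref{sec:three}.

\section{Billiard Trajectories and Divisors on Hyperelliptic Curves}\label{sec:billiard}

Let $d\ge2$ and $a_1>\dots>a_d>0$. Denote
$$
Q_z(x,v)=\frac{x_1v_1}{a_1-z}+\dots+\frac{x_dv_d}{a_d-z},\qquad
A(z)=(a_1-z)\cdots(a_d-z),
$$
and let $\mathcal Q_z$ be the quadric $Q_z(x,x)=1$. We consider the billiard within the ellipsoid $\mathcal Q_0$. Trajectories are continued indefinitely in both directions, and have no marked initial point.

\smallskip

The {\it Jacobi coordinates} $\lambda_1,\dots,\lambda_d$ of a point $x$ are the roots of the polynomial
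$$
F(z)=A(z)\bigl(1-Q_z(x,x)\bigr).
$$
If $x$ is inside or on $\mathcal Q_0$ and $x_1\cdots x_d\neq0$, then
$$
a_1>\lambda_1>a_2>\lambda_2>\dots>a_d>\lambda_d\ge0 .
$$
We denote by $\Lambda(x)$ the set of non-zero Jacobi coordinates of such a point. It has at least $d-1$ elements.

\begin{definition}{\rm
Several points inside or on $\mathcal Q_0$ are {\it in general position} if none of them lies on a coordinate hyperplane and their sets $\Lambda(x)$ are pairwise disjoint.}
\end{definition}

The material of this section is classical, see \cite{Kn,MV,DR1}. We give the proofs, since we do not want to exclude any trajectory.

\subsection{Caustics}

For a point $x$ and a unit vector $v$, introduce the polynomials
$$
G(z)=A(z)Q_z(x,v),\qquad H(z)=A(z)Q_z(v,v).
$$
Then
\begin{equation}\label{eq:FGH}
G^2+FH=AR,
\end{equation}
where
$$
R(z)=A(z)\left(\sum_i\frac{v_i^2}{a_i-z}-\sum_{i<j}\frac{(x_iv_j-x_jv_i)^2}{(a_i-z)(a_j-z)}\right)
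=(\alpha_1-z)\cdots(\alpha_{d-1}-z).
$$
The numbers $\alpha_j$ are the parameters of the caustics. When $x$ is replaced by $x+tv$, the polynomials change according to
\begin{equation}\label{eq:shift}
(F,G,H)\mapsto(F-2tG-t^2H,\ G+tH,\ H).
\end{equation}
At a point $x\in\mathcal Q_0$, the reflection replaces $v$ by a vector $\tilde v$ with $\tilde v_i=v_i-\kappa x_i/a_i$, for some $\kappa\in\mathbb R$. The polynomial $F$ has a simple root at $0$, and $G$ is replaced by
\begin{equation}\label{eq:refl}
\tilde G=G+\kappa F/z,\qquad \tilde G(0)=-G(0).
\end{equation}

The polynomial $R$ is constant along a trajectory. For the motion along a segment, this is clear. At a reflection, the increment of $AR$ has degree less than $2d$, and it is divisible by $F$ because of (\ref{eq:refl}). If $x_1\cdots x_d\ne0$, then $A$ and $F$ are coprime, so the increment vanishes. The remaining cases follow by continuity. Notice also that $A(0)R(0)=G(0)^2>0$, where $G$ is calculated at any reflection point.

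\begin{lemma}\label{lem:caustics}
Let $p$, $q$ be points in general position. For every trajectory through $p$ and $q$, the polynomial $R$ has only simple roots. A given $R$ corresponds to at most $2^d$ directions at $p$.
\end{lemma}

\begin{proof}
Let $\lambda_i$ be the Jacobi coordinates of $p$. By (\ref{eq:FGH}), we have $G(\lambda_i)^2=A(\lambda_i)R(\lambda_i)$. Up to non-zero factors, the numbers $G(\lambda_i)$ are the components of $v$ along the mutually orthogonal normals to $\mathcal Q_{\lambda_i}$ at $p$. This proves the second statement.

\smallskip

It also follows that $(-1)^{d-i}R(\lambda_i)\ge0$, so the roots of $R$ can be numbered in such a way that $\lambda_{j+1}\le\alpha_j\le\lambda_j$. Thus, a multiple root $\alpha$ must belong to $\Lambda(p)$. Consider any segment of the trajectory which contains a point $x\in\mathcal Q_\alpha$. At that point, $F(\alpha)=0$ and
$$
F'(\alpha)=-A(\alpha)\sum_i\frac{x_i^2}{(a_i-\alpha)^2}\neq0 .
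$$
From (\ref{eq:FGH}) and its derivative, we get $G(\alpha)=H(\alpha)=0$. By (\ref{eq:shift}), the whole segment lies on $\mathcal Q_\alpha$. Starting from $p$, we conclude that the whole trajectory lies on $\mathcal Q_\alpha$. Then $\alpha\in\Lambda(q)$, which is a contradiction.
\end{proof}

\subsection{The Divisor Class of a Segment}

Suppose that $R$ has only simple roots. Let $A_0$ be the product of those factors $a_i-z$ which divide $R$, and write $A=A_0A_1$, $R=A_0R_1$. If $g=\deg R_1$, then $\deg A_1=g+1$, and
$$
\Gamma\ :\ w^2=A_1(z)R_1(z)
$$
defines a smooth curve of genus $g\le d-1$, with one point $\infty$ at infinity. For a point $(\lambda,w_\lambda)\in\Gamma$, denote
$$
P_\lambda=\bigl[(\lambda,w_\lambda)-(\lambda,-w_\lambda)\bigr]=2\bigl[(\lambda,w_\lambda)-\infty\bigr]\in\mathrm{Jac}\,\Gamma .
$$

\begin{lemma}\label{lem:relations}
Suppose that a trajectory passes through two or more points in general position. Then one can choose $w_0$, and $w_\lambda$ for all non-zero Jacobi coordinates $\lambda$ of these points, so that for any two of the points $p$, $q$:
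$$
\sum_{\lambda\in\Lambda(p)}P_\lambda-\sum_{\lambda\in\Lambda(q)}P_\lambda\ \in\ \mathbb Z P_0 .
$$
If the trajectory is periodic, then $P_0$ is of finite order.
\end{lemma}

\begin{proof}
The ideal class group of the ring of regular functions on $\Gamma\setminus\{\infty\}$ is $\mathrm{Jac}\,\Gamma$, with the ideal of a point $M$ corresponding to $[M-\infty]$. Put $y=A_0w$, so that $y^2=AR$, and join to a pair $(x,v)$ the ideal $I=(F,\,y-G)$. By (\ref{eq:FGH}),
$$
(y+G)\cdot I=F\cdot(y+G,\,H).
$$
By (\ref{eq:shift}), the ideal $(y+G,\,H)$ does not change along a segment. Hence the class of $I$ does not change either.

\smallskip

By (\ref{eq:refl}), a reflection changes $I$ only above $z=0$. There, it replaces the point with $y=G(0)$ by the point with $y=-G(0)$. For the incoming segment, $G(0)$ is the positive square root of $A(0)R(0)$. So, each reflection subtracts the same element $P_0$ from the class of $I$. In particular, if the trajectory closes after $n$ reflections, then $nP_0=0$.

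\smallskip

Choose one passage of the trajectory through each given point $p$. The corresponding ideal $I$ is the product of the ideals of the points $z=\lambda_i$, $y=G(\lambda_i)$. We use these points to define $w_\lambda$ for $\lambda\in\Lambda(p)$. Then twice the class of $I$ equals $\sum_{\lambda\in\Lambda(p)}P_\lambda$, with an additional term $\pm P_0$ if $p\in\mathcal Q_0$. The statement follows.
\end{proof}

\section{Hyperelliptic Curves with $g+2$ Fixed Branch Points}\label{sec:curves}

From now on, we omit the index in $A_1$ and $R_1$. Fix $g\ge1$, a complex polynomial $A$ of degree $g+1$ with simple roots, and a finite set $\Lambda\subset\mathbb C\setminus\{0\}$, such that $A$ has no roots in $\Lambda\cup\{0\}$.

\smallskip

Let $\mathcal S$ be the affine variety whose points consist of a polynomial $R=(\alpha_1-z)\cdots(\alpha_g-z)$ and numbers $w_\lambda$, $\lambda\in\Lambda\cup\{0\}$, such that
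$$
AR\ \text{has simple roots},\qquad R(0)\neq0,\qquad w_\lambda^2=A(\lambda)R(\lambda).
$$
The Jacobians of the curves $\Gamma:w^2=AR$ form an abelian scheme $J\to\mathcal S$, with sections $P_\lambda$. For $c\in\mathbb Z^\Lambda$, denote
$$
P(c)=\sum_{\lambda\in\Lambda}c_\lambda P_\lambda .
$$

\begin{definition}{\rm
A vector $c\in\mathbb Z^\Lambda$ is {\it admissible} if at least $g$ of its entries are non-zero. A system $c^1,\dots,c^m$ is {\it admissible} if each of its non-trivial integer linear combinations is admissible.}
\end{definition}

\subsection{Differentials of the Third Kind}

Consider a non-constant holomorphic map from a disc, with coordinate $t$, to $\mathcal S$. Then $R$ is non-constant too. The spaces $H^1(\Gamma,\mathbb C)$ are identified with a fixed space $V$, which contains the lattice $V_{\mathbb Z}$, its spans $V_{\mathbb Q}$ and $V_{\mathbb R}$, and the varying subspace $\Omega$ of holomorphic differentials. We have
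$$
J=V/(\Omega+V_{\mathbb Z})=V_{\mathbb R}/V_{\mathbb Z}.
$$
A section $P$ of $J$ lifts to a real-analytic function $\beta(P)$ with values in $V_{\mathbb R}$, called the {\it Betti map} of $P$. It is unique up to a constant in $V_{\mathbb Z}$. The same definition applies over any simply connected complex manifold mapping to $\mathcal S$. The level sets of a Betti map are complex analytic.

\smallskip

For a meromorphic differential $\eta$, let $[\eta]\in V$ be the vector of its periods divided by $2\pi i$. The periods are taken along a continuously varying basis of cycles avoiding the poles. If $\eta$ has simple poles and integer residues, then, by the reciprocity law, $[\eta]$ represents the class of the residue divisor in $J$. Here we choose the sign in the above identification of $J$ appropriately. Let $\partial$ denote the derivative with respect to $t$, with $z$ fixed. Then $\partial[\eta]=[\partial\eta]$.

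\smallskip

After passing to a smaller disc, we may assume that the $\alpha_j$ are holomorphic functions, and that each $R(\lambda)$ vanishes either identically or nowhere. If $R(\lambda)\equiv0$, then $P_\lambda=0$ and we put $\eta_\lambda=0$. Otherwise, let
$$
\eta_\lambda=\frac{w_\lambda}{R(\lambda)}\cdot\frac{R(z)\,dz}{(z-\lambda)\,w}
=\sqrt{\frac{A(\lambda)R(z)}{R(\lambda)A(z)}}\ \frac{dz}{z-\lambda}.
$$
This differential has simple poles with residues $\pm1$ at $(\lambda,\pm w_\lambda)$, has no other poles, and vanishes at the branch points $\alpha_1,\dots,\alpha_g$. It is determined by these properties, since a non-zero holomorphic differential vanishes at no more than $g-1$ branch points. Thus, $[\eta_\lambda]$ represents $P_\lambda$. Logarithmic differentiation gives
\begin{equation}\label{eq:deta}
\partial\eta_\lambda=-\frac{w_\lambda}{2R(\lambda)}\sum_{j=1}^g\frac{\partial\alpha_j}{\alpha_j-\lambda}\,\omega_j,
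\qquad
\omega_j=\frac{R(z)\,dz}{(z-\alpha_j)\,w}.
\end{equation}
In particular, $\partial\eta_\lambda$ is holomorphic.

\begin{lemma}\label{lem:horizontal}
Let $\eta=\omega+\sum_{\lambda\in\Lambda\cup\{0\}}c_\lambda\eta_\lambda$, where the $c_\lambda$ are constants and $\omega$ is a holomorphic differential depending holomorphically on $t$.

\noindent{\rm(a)} If $\partial[\eta]\in\Omega$ for all $t$, then $\partial\eta$ is holomorphic, and $\eta$ vanishes at every branch point $\alpha_j$ which is not constant.

\noindent{\rm(b)} If $[\eta]$ is constant, then $\eta=0$.
\end{lemma}

\begin{proof}
(a) By (\ref{eq:deta}), we have $[\partial\omega]\in\Omega$. Writing $\omega=N(z)\,dz/w$, we get
$$
\partial\omega=\left(\partial N+\frac N2\sum_j\frac{\partial\alpha_j}{z-\alpha_j}\right)\frac{dz}w .
$$
This differential is odd under the hyperelliptic involution. Its poles are at the points $\alpha_j$, they are at most double, and they have no residues. Since it has the periods of a holomorphic differential, it differs from that differential by some $df$. The function $f$ can be taken odd, and it has at most simple poles at the points $\alpha_j$ and no other poles. Thus $f=N_1(z)w/R(z)$ with a polynomial $N_1$. But $w/R$ has a pole at $\infty$, so $f=0$. Hence $\partial\omega$ is holomorphic, which means that $N(\alpha_j)\,\partial\alpha_j=0$ for all $j$.

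\smallskip

(b) By (a), the differential $\partial\eta$ is holomorphic with zero periods, so it vanishes. Therefore the rational function $(\eta/dz)^2$ of $z$ does not depend on $t$. If it were non-zero, it would have odd order at each $\alpha_j$. Then all $\alpha_j$ would be constant, contrary to the assumption.
\end{proof}

\begin{corollary}\label{cor:betti}
Along any non-constant holomorphic disc in $\mathcal S$:

\noindent{\rm(a)} the Betti maps of $P_0$ and of $P(c)-nP_0$, for admissible $c$ and $n\in\mathbb Z$, are non-constant;

\noindent{\rm(b)} $J$ has no non-zero constant isogeny factor.
\end{corollary}

\begin{proof}
Suppose that the Betti map of $\sum_{\lambda\in\Lambda\cup\{0\}}c_\lambda P_\lambda$ is constant. Then $\sum c_\lambda[\eta_\lambda]$ is the sum of a constant vector and a holomorphic section $-[\omega]$ of $\Omega$. By Lemma \ref{lem:horizontal}(b), we have $\omega+\sum c_\lambda\eta_\lambda=0$. Taking residues, we see that $c_\lambda\ne0$ is possible only if $R(\lambda)\equiv0$. Since $R$ is non-constant, there are at most $g-1$ such values $\lambda$, and $0$ is not among them. This proves (a).

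A constant factor would give a non-zero constant vector in $\Omega$, which is excluded by Lemma \ref{lem:horizontal}(b) as well.
\end{proof}

Consequently, on every smooth subvariety $Z\subset\mathcal S$, the Betti maps from Corollary \ref{cor:betti}(a) have discrete level sets. By the constant rank theorem, their maximal rank is $2\dim Z$.

\subsection{Endomorphisms of the Jacobian}

The next lemma is the main geometric step. Its proof is global: we compare two estimates at the points where the family meets the hyperplanes $R(\lambda)=0$. The curve $\Gamma$ may degenerate there in an arbitrary way.

\begin{lemma}\label{lem:endo}
Let $C$ be a smooth irreducible algebraic curve with a non-constant morphism to $\mathcal S$, and let $c$ be admissible. Then there is no endomorphism $\varphi$ of $J$ over $C$ such that $\varphi(P_0)=P(c)$.
\end{lemma}

\begin{proof}
Suppose that $\varphi$ exists. Passing to a finite cover, we may assume that the $\alpha_j$ are rational functions on $C$. Let $\Lambda'$ be the set of those $\lambda\in\Lambda$ for which $c_\lambda\neq0$ and $R(\lambda)\not\equiv0$. We are going to prove that, for $\lambda\in\Lambda'$, the function $R(\lambda)/R(0)$ has no zeros on the smooth completion of $C$.

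\smallskip

Fix a point of the completion, with a local coordinate $t$. Let $t$ tend to $0$ along a ray, and denote $\ell=\log(1/|t|)$. In this proof, $\partial$ stands for $t\,d/dt$.

Replace the coordinate $z$ by $z/(1-\varepsilon z)$, with a generic constant $\varepsilon$, and keep the same notation. The point $0$ is fixed, all $\lambda$ and all branch points are finite, and the $\alpha_j$ are holomorphic at $t=0$. The curve still has the form $w^2=AR$, with $R=\prod(\alpha_j-z)$, but now the constant polynomial $A$ has degree $g+2$. The ratios $R(\lambda)/R(0)$ are multiplied by non-zero constants. The formula for $\eta_\lambda$ remains valid, by the characterization of this differential, and so does (\ref{eq:deta}). Denote by $\nu_\lambda\ge0$ the order of $R(\lambda)$ at $t=0$. We need to show that $\nu_\lambda\le\nu_0$.

\smallskip

\noindent{\it Upper estimate.} For holomorphic differentials, let $\|\omega\|^2=i\int_\Gamma\omega\wedge\bar\omega$. Then
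$$
\|\omega_j\|^2=\const\cdot\int_{\mathbb C}\frac{\prod_{k\neq j}|z-\alpha_k|}{|z-\alpha_j|\,|A(z)|}\,d^2z=O(\ell).
$$
Indeed, the integrand is uniformly $O(|z|^{-4})$ at infinity, the roots of $A$ are simple and fixed, and the distance from $\alpha_j$ to each of them is at least a fixed power of $|t|$. The logarithmic derivatives $\partial\alpha_j/\alpha_j$ are bounded, and $w_0/R(0)=O(|t|^{-\nu_0/2})$. So, by (\ref{eq:deta}),
$$
\|\partial\eta_0\|=O\bigl(|t|^{-\nu_0/2}\ell\bigr).
$$

The endomorphism $\varphi$ acts on $V$ as a constant linear map preserving $\Omega$. Its norm on $\Omega$ is bounded independently of $t$. This is because its adjoint is the Rosati adjoint $\varphi^\dagger$, and the trace of $\varphi^\dagger\varphi$ on $V$ is constant.

Both $\varphi[\eta_0]$ and $\sum c_\lambda[\eta_\lambda]$ represent $P(c)$. Hence there is a family of differentials
$$
\eta=\omega+\sum_{\lambda\in\Lambda'}c_\lambda\eta_\lambda,
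$$
with $\omega$ holomorphic, such that $[\eta]-\varphi[\eta_0]$ is a constant lattice vector. Then $\partial[\eta]=\varphi[\partial\eta_0]\in\Omega$. By Lemma \ref{lem:horizontal}(a), $\partial\eta$ is holomorphic, and so
$$
\|\partial\eta\|=O\bigl(|t|^{-\nu_0/2}\ell\bigr).
$$
Take a closed disc $\Delta$ in the $z$-plane which avoids $\Lambda$ and the limit positions of all branch points. By the mean value inequality, the same estimate holds for $\sup_\Delta|\partial\eta/dz|$. Integrating with respect to $dt/t$ along the ray, we obtain
\begin{equation}\label{eq:upper}
\sup_\Delta|\eta/dz|=O\bigl(|t|^{-\nu_0/2}\ell^2\bigr).
\end{equation}

\noindent{\it Lower estimate.} Let $R_*$ be the product of the factors $\alpha_j-z$ with non-constant $\alpha_j$, and $\Pi(z)=\prod_{\lambda\in\Lambda'}(z-\lambda)$. By Lemma \ref{lem:horizontal}(a),
$$
\eta=\frac{R_*(z)N(z)\,dz}{\Pi(z)\,w},
$$
where $N$ is a polynomial in $z$ of bounded degree. On $\Delta$, the factor $R_*/(\Pi w)$ is bounded away from zero. Thus the estimate (\ref{eq:upper}) holds for $N$ on $\Delta$, and therefore for all coefficients of $N$. On the other hand, the residue of $\eta$ at $(\lambda,w_\lambda)$ is
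$$
\frac{R_*(\lambda)N(\lambda)}{\Pi'(\lambda)\,w_\lambda}=c_\lambda\neq0 .
$$
Here $R_*(\lambda)$ has order $\nu_\lambda$ at $t=0$, and $w_\lambda$ has order $\nu_\lambda/2$. Hence
$$
|N(\lambda)|\ge\const\cdot|t|^{-\nu_\lambda/2},
$$
with a positive constant. Comparing the two estimates, we get $\nu_\lambda\le\nu_0$.

\smallskip

A rational function without zeros on a complete curve is constant. So, $R(\lambda)/R(0)$ is constant for all $\lambda$ with $c_\lambda\ne0$, the constant being zero if $\lambda\notin\Lambda'$. The polynomial $R(z)/R(0)$ has degree $g$, and its values at $0$ and at $g$ other points are constant. Therefore its roots are constant, which is a contradiction.
\end{proof}

We will use Corollary \ref{cor:betti} and Lemma \ref{lem:endo} in the following form.

\begin{proposition}\label{prop:subscheme}
Let $Z$ be a smooth irreducible variety of dimension $k\ge1$ with a quasi-finite morphism to $\mathcal S$, and let $c^1,\dots,c^m$ be an admissible system. Suppose that an abelian subscheme $\mathcal G\subset J^{m+1}$ over $Z$ contains a non-zero multiple of the section $(P_0,P(c^1),\dots,P(c^m))$. Let $U\subset V_{\mathbb Q}^{m+1}$ be the first rational homology group of a fibre of $\mathcal G$, and $\sigma_0,\dots,\sigma_m$ the projections to the factors. Then:

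\noindent{\rm(a)} $\dim\sigma_0(U)\ge2k$;

\noindent{\rm(b)} the restrictions of $\sigma_1,\dots,\sigma_m$ to $U\cap\ker\sigma_0$ are linearly independent.
\end{proposition}

\begin{proof}
The Betti map of $P_0$ has maximal rank $2k$, and it locally takes values in a translate of $\sigma_0(U)\otimes\mathbb R$. This gives (a).

Suppose that a non-trivial integer combination $\sum b_i\sigma_i$ vanishes on $U\cap\ker\sigma_0$. As a homomorphism $\mathcal G\to J$, it vanishes on the identity component of the kernel of $\sigma_0$. So, a multiple of it factors through $\sigma_0(\mathcal G)\subset J$. By the Poincar\'e reducibility theorem, there are an integer $N\geq1$ and an endomorphism $\varphi$ of $J$, defined over a dense open subset of $Z$, such that $N\sum b_i\sigma_i=\varphi\sigma_0$ on $\mathcal G$. Let us apply this to the multiple of the section which lies in $\mathcal G$, and restrict to a curve in that open subset. We get a contradiction with Lemma \ref{lem:endo}.
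\end{proof}

\section{Trajectories through Two Points}\label{sec:two}

We start with a classical variational argument.

\begin{proposition}\label{prop:infinite}
Infinitely many billiard trajectories pass through two interior points $p$, $q$ in general position.
\end{proposition}

\begin{proof}
For each $n$, choose points $X_1,\dots,X_n\in\mathcal Q_0$ so that the polygonal line $pX_1\dots X_nq$ has maximal length. Its consecutive vertices are distinct, by the triangle inequality. So it is a part of a billiard trajectory, and its length is at least $2(n-1)\sqrt{a_1}$.

If there were only finitely many trajectories through $p$ and $q$, one of them would contain these polygonal lines for infinitely many $n$. It would pass infinitely often through $p$ or through $q$, so it would be periodic by Lemma \ref{lem:caustics}. It does not lie on the major axis, so the mean length of its segments is less than $2\sqrt{a_1}$. For large $n$, this contradicts the lower bound for the length.
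\end{proof}

To treat periodic trajectories, we need the following theorem of Gao and Habegger \cite{GH}.

\smallskip

\noindent{\bf Relative Manin--Mumford Theorem.} {\it Let $\mathcal G$ be an abelian scheme over a smooth irreducible quasi-projective complex variety, and let $X\subset\mathcal G$ be an irreducible subvariety whose multiples have Zariski dense union in $\mathcal G$. If torsion points are Zariski dense in $X$, then $\dim X$ is not less than the relative dimension of $\mathcal G$.}

\begin{theorem}\label{th:two}
Let $\mathcal Q_0\subset\mathbb R^d$ be an ellipsoid with distinct axes, and $p$, $q$ two points in general position. Then only finitely many periodic billiard trajectories pass through both $p$ and $q$.
\end{theorem}

\begin{proof}
There are finitely many possibilities for the polynomial $A_1$ from Section \ref{sec:billiard}, so we may fix it. If $g=0$, then the caustics are determined, and Lemma \ref{lem:caustics} applies. Let $g\ge1$. Put $\Lambda=\Lambda(p)\cup\Lambda(q)$, and let $c$ be equal to $1$ on $\Lambda(p)$ and to $-1$ on $\Lambda(q)$. This vector is admissible. By Lemma \ref{lem:relations}, each periodic trajectory through $p$ and $q$ gives a point of $\mathcal S$ where both $P_0$ and $P(c)$ are of finite order. By Lemma \ref{lem:caustics}, it is enough to prove that there are finitely many such points.

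\smallskip

Otherwise, they are Zariski dense in some smooth irreducible locally closed subvariety $Z\subset\mathcal S$ of dimension $k\ge1$. After shrinking $Z$, there is an abelian subscheme $\mathcal G\subset J^2$ in which a suitable multiple of the section $(P_0,P(c))$ generates a Zariski dense subgroup. By the relative Manin--Mumford theorem, the relative dimension of $\mathcal G$ is at most $k$. In the notation of Proposition \ref{prop:subscheme}, this means $\dim U\le2k$. Part (a) of that proposition gives $U\cap\ker\sigma_0=0$, which contradicts part (b).
\end{proof}

\section{Trajectories through Three Points}\label{sec:three}

In this section, the coefficients of $A$ and the elements of $\Lambda$ belong to a number field $K\subset\mathbb C$. Then $\mathcal S$, $J$ and the sections $P_\lambda$ are defined over $K$. Fix a closed embedding of $\mathcal S$ in an affine space. For an algebraic point $\xi\in\mathcal S$, let $h(\xi)$ be its absolute logarithmic height, and $D(\xi)=[K(\xi):K]$. Denote by $\hat h$ the N\'eron--Tate height on the fibres of $J$, corresponding to twice the principal polarization. The letters $C_1,C_2,\dots$ denote positive constants independent of $\xi$.

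\subsection{Heights}

We use three known estimates.

\smallskip

\noindent{\bf(H1)} For a fixed section $P$, both $\hat h(P(\xi))$ and the Faltings height of $J_\xi$ are at most $C_1(h(\xi)+1)$. See \cite{Sil,Fal}. Since $\mathcal S$ may be singular, these results are applied to each member of a finite partition of $\mathcal S$ into smooth subvarieties.

\smallskip

\noindent{\bf(H2)} Let $Z\subset\mathcal S$ be smooth, irreducible and defined over $\overline{\mathbb Q}$. If the Betti map of a section $P$ has rank $2\dim Z$ at some point of $Z$, then $\hat h(P(\xi))\ge C_2h(\xi)-C_3$ on a dense Zariski open subset of $Z$. This is the height inequality of Dimitrov, Gao and Habegger \cite[Theorems 1.6 and B.1]{DGH}.

\smallskip

\noindent{\bf(H3)} There are positive constants $C_4$, $\kappa$, depending only on $g$, with the following property. Consider a principally polarized abelian variety of dimension $g$ and Faltings height $h_F$, over a number field of degree $D$. Put $M=C_4(D\max(1,h_F))^\kappa$. Then every point rational over that field either has order at most $M$, or has N\'eron--Tate height at least $1/M$. See Gaudron and R\'emond \cite{GR}, who make explicit and improve earlier results of Masser and David.

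\begin{lemma}\label{lem:height}
Let $c$ be admissible. For each $n\in\mathbb Z$, the equation $P(c)=nP_0$ has finitely many solutions $\xi\in\mathcal S$, and they are algebraic. Their heights are bounded independently of $n$. Moreover, each solution $\xi$ satisfies such an equation with $|n|\le C_5D(\xi)^\kappa$.
\end{lemma}

\begin{proof}
For a fixed $n$, the solutions form an algebraic set defined over $K$. By Corollary \ref{cor:betti}(a), it contains no disc, so it is finite.

\smallskip

The assumption of (H2) is satisfied by $P_0$ on every smooth subvariety of $\mathcal S$. By Noetherian induction, an inequality $\hat h(P_0(\xi))\ge C_2h(\xi)-C_3$ holds at all algebraic points of $\mathcal S$. Together with (H1), this gives for a solution $\xi$:
$$
n^2\bigl(C_2h(\xi)-C_3\bigr)\le n^2\hat h(P_0(\xi))=\hat h\bigl(P(c)(\xi)\bigr)\le C_1\bigl(h(\xi)+1\bigr).
$$
So, $h(\xi)$ is bounded when $n^2\ge2C_1/C_2$. The remaining values of $n$ give finitely many points.

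\smallskip

Now, by (H1), the Faltings height of $J_\xi$ and $\hat h(P(c)(\xi))$ are bounded too. If $P_0(\xi)$ is of finite order, we reduce $n$ modulo this order and apply (H3). Otherwise, $n^2=\hat h(P(c)(\xi))/\hat h(P_0(\xi))$, and (H3) applies again.
\end{proof}

\begin{corollary}
Suppose that the numbers $a_i$ and the coordinates of two points $p$, $q$ in general position are algebraic. Among the trajectories through $p$ and $q$, only finitely many have caustic parameters of degree less than a given bound over $\mathbb Q$.
\end{corollary}

\begin{proof}
This follows from Lemmas \ref{lem:caustics}, \ref{lem:relations}, \ref{lem:height} and Northcott's theorem.
\end{proof}

\subsection{Semialgebraic Arcs in Betti Coordinates}

Fix an admissible system $c^1,c^2$, a smooth locally closed subvariety $Z\subset\mathcal S$, and a closed ball $B$ in a holomorphic chart of $Z$. Denote by $\beta_0$, $\beta_1$, $\beta_2$ the Betti maps of $P_0$, $P(c^1)$, $P(c^2)$ in a neighbourhood of $B$. For a {\it real} pair $n=(n_1,n_2)$, put
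$$
\Phi_n=(\beta_1-n_1\beta_0,\ \beta_2-n_2\beta_0),\qquad Y_n=\Phi_n(B)\subset V_{\mathbb R}^2 .
$$
These maps and sets form families definable in the o-minimal structure $\mathbb R_{\mathrm{an}}$.

\smallskip

We need the following result of Gao. Consider the universal principally polarized abelian variety $\mathfrak A$ of dimension $3g$, with a level structure. It is uniformized by the product of $\mathbb C^{3g}$ and the Siegel half-space. An irreducible subvariety of $\mathfrak A$, or of its base, is {\it bi-algebraic} if the components of its preimage have the same dimension as their Zariski closures.

\smallskip

\noindent{\bf Ax--Schanuel Theorem} \cite[Theorem 1.1]{Gao2}. {\it Let $\mathcal Z$ be an irreducible analytic curve in the graph of the uniformization, and $W$ the smallest bi-algebraic subvariety of $\mathfrak A$ containing the projection of $\mathcal Z$. Then the Zariski closure of $\mathcal Z$ has dimension at least $\dim W+1$.}

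\smallskip

The structure of $W$ is described in \cite{Gao1}. Its projection $W_0$ to the base is bi-algebraic. Over a finite cover of $W_0$, the variety $W$ is a translate of an abelian subscheme by the sum of a torsion section and a constant section of the constant part.

\begin{lemma}\label{lem:arcs}
The set of all $n\in\mathbb R^2$ for which $Y_n$ contains a semialgebraic arc is contained in a countable union of bounded real algebraic subsets of $\mathbb R^2$.
\end{lemma}

\begin{proof}
Denote by $L_n:V_{\mathbb R}^3\to V_{\mathbb R}^2$ the linear map $(\sigma_1-n_1\sigma_0,\ \sigma_2-n_2\sigma_0)$. For an integer $k\ge1$ and a subspace $U\subset V_{\mathbb Q}^3$, put
$$
E(U,k)=\{\,n\in\mathbb R^2\ :\ \rank\,(L_n|_{U\otimes\mathbb R})\le2k\,\}.
$$
There are countably many such sets, and each one is real algebraic. We are going to use only the pairs $(U,k)$ which have properties (a) and (b) from Proposition \ref{prop:subscheme}.

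\smallskip

\noindent{\it First step: for such a pair, $E(U,k)$ is bounded.} Otherwise, it contains a sequence of points $n$ with $|n|\to\infty$ and $n/|n|\to(e_1,e_2)$. For each of them, choose a subspace of codimension $2k$ in $U\otimes\mathbb R$ on which $L_n$ vanishes. We may assume that these subspaces converge to a subspace $U_\infty$. On the kernel of $L_n$, we have
$$
\frac{n_i}{|n|}\,\sigma_0=\frac{\sigma_i}{|n|}\quad(i=1,2),\qquad \frac{n_2}{|n|}\,\sigma_1-\frac{n_1}{|n|}\,\sigma_2=0 .
$$
In the limit, both $\sigma_0$ and $e_2\sigma_1-e_1\sigma_2$ vanish on $U_\infty$. Since $U_\infty$ has codimension $2k$, property (a) implies $U_\infty=(U\cap\ker\sigma_0)\otimes\mathbb R$. So, the restrictions of $\sigma_1$ and $\sigma_2$ to $U\cap\ker\sigma_0$ are linearly dependent over $\mathbb R$. Being rational, they are dependent over $\mathbb Q$, contrary to (b).

\smallskip

\noindent{\it Second step: if $Y_n$ contains a semialgebraic arc, then $n$ lies in one of these sets.} By definable choice and analytic cell decomposition, there is a non-constant real-analytic path $\xi(t)$ in $B$, such that
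$$
\bigl(\mu_1(t),\mu_2(t)\bigr)=\Phi_n(\xi(t))
$$
lies on a real algebraic curve. Extend $\xi$ and $\mu=(\mu_1,\mu_2)$ holomorphically to a small disc. Then $\mu(t)$ lies on a complex algebraic curve in $V^2$. Let $\tau(t)$ be the period matrix of $J_{\xi(t)}$, and let $u(t)=(u_0,u_1,u_2)$ consist of the logarithms of the three sections in $V/\Omega=\mathbb C^g$ which correspond to $\beta_0$, $\beta_1$, $\beta_2$. The equalities
\begin{equation}\label{eq:logs}
u_i(t)-n_iu_0(t)=\mu_i(t)\bmod\Omega,\qquad i=1,2,
\end{equation}
hold for real $t$. Their both sides are holomorphic, so they hold on the whole disc.

\smallskip

Let $Z'$ be the Zariski closure in $Z$ of the image of the disc. It is irreducible, of dimension $k\ge1$. After adding a level structure, the triple of sections defines a morphism from a finite cover of $Z'$ to $\mathfrak A$. The disc gives an analytic curve $\mathcal Z$ in the graph of the uniformization, and the corresponding variety $W$ contains the image of that morphism.

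By Corollary \ref{cor:betti}(b), there is no constant part over $W_0$. So, $W$ is a torsion translate of an abelian subscheme. Denote by $f$ its relative dimension, and by $b$ the dimension of $W_0$. Pull this subscheme back to a smooth dense open subset of a finite cover of $Z'$. We obtain an abelian subscheme $\mathcal G\subset J^3$ which contains a non-zero multiple of our triple. Let $U$ be its first rational homology group at a general point of the disc. By Proposition \ref{prop:subscheme}, the pair $(U,k)$ has properties (a) and (b).

\smallskip

The map $L_n$ is complex linear on the Lie algebra $U\otimes\mathbb R$ of $\mathcal G$. Let $2\rho$ be its real rank there. The dimension of the Zariski closure of $\mathcal Z$ is at most the transcendence degree over $\mathbb C$ of the field generated by the coordinates of $\xi(t)$, $\tau(t)$, $\mu(t)$ and $u(t)$. The first three contribute at most $k$, $b$ and $1$ respectively. The vector $u(t)$ lies in a translate of the Lie algebra of $\mathcal G$ by a rational combination of periods. This is an $f$-dimensional affine space, defined over $\mathbb C(\tau(t))$. The equalities (\ref{eq:logs}) impose $\rho$ independent linear conditions on it, with coefficients in $\mathbb C(\tau(t),\mu(t))$. So, $u(t)$ contributes at most $f-\rho$. The Ax--Schanuel theorem gives
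$$
k+b+1+f-\rho\ \ge\ b+f+1 .
$$
Thus $\rho\le k$, that is, $n\in E(U,k)$.
\end{proof}

\begin{lemma}\label{lem:count}
For every $\varepsilon>0$, there are constants $C_6$, $C_7$ such that, for all $n\in\mathbb Z^2$ with $|n|\ge C_6$, the system
\begin{equation}\label{eq:system}
P(c^1)=n_1P_0,\qquad P(c^2)=n_2P_0
\end{equation}
has at most $C_7|n|^\varepsilon$ solutions in $B$.
\end{lemma}

\begin{proof}
Choose coordinates on $V_{\mathbb R}$ using a basis of $V_{\mathbb Z}$. We apply the theorem of Pila and Wilkie for families \cite[Theorem 1.10]{PW}. It gives a definable family of subsets $Y_n'\subset Y_n$ and a constant $C_8$ with the following two properties. Each point of $Y_n'$ lies in a connected semialgebraic subset of $Y_n$ of positive dimension. For all $T\ge1$, the set $Y_n\setminus Y_n'$ contains at most $C_8T^\varepsilon$ rational points of multiplicative height at most $T$.

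\smallskip

The set $\{\,n\in\mathbb R^2: Y_n'\neq\emptyset\,\}$ is definable. If it were unbounded, it would contain an unbounded connected real-analytic arc. By Lemma \ref{lem:arcs}, uncountably many points of this arc would lie in a single bounded algebraic set. By analyticity, so would the whole arc, which is impossible. Hence, $Y_n'$ is empty for all $|n|\ge C_6$, with a suitable $C_6$.

\smallskip

If $\xi\in B$ satisfies (\ref{eq:system}), then $\Phi_n(\xi)$ is an integer point of $Y_n$, of size $O(|n|)$. For $|n|\ge C_6$, there are $O(|n|^\varepsilon)$ such points. For integer $n$, the fibres of $\Phi_n$ in $B$ are finite, by Corollary \ref{cor:betti}(a). By o-minimality, their cardinalities are uniformly bounded.
\end{proof}

\subsection{The Finiteness Theorem}

\begin{proposition}\label{prop:finite}
Let $c^1,c^2$ be an admissible system. Then there are only finitely many points of $\mathcal S$ at which both $P(c^1)$ and $P(c^2)$ are integer multiples of $P_0$.
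\end{proposition}

\begin{proof}
By Lemma \ref{lem:height}, these points are algebraic and of bounded height. Suppose that there are infinitely many of them. Divide $\mathcal S$ into finitely many smooth affine locally closed subvarieties defined over $K$, and choose one of them, $Z$, which contains an infinite sequence of such points $\xi$. By Northcott's theorem, $D(\xi)\to\infty$ along the sequence.

By Lemma \ref{lem:height}, each $\xi$ satisfies (\ref{eq:system}) for a pair $n=n(\xi)$ with
$$
|n|\le 2C_5D(\xi)^\kappa .
$$
Each pair has finitely many solutions, so $|n(\xi)|\to\infty$.

\smallskip

Embed $Z$ over $K$ as a closed subvariety of an affine space. The heights of our points are bounded in this embedding as well. Therefore, the mean value of $\log\max(1,|\xi'|)$ over the conjugates $\xi'$ of $\xi$ over $K$ is bounded. So, at least half of these conjugates lie in a fixed compact subset of $Z$. Cover this subset with finitely many closed balls in holomorphic charts.

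All conjugates of $\xi$ satisfy (\ref{eq:system}) with the same pair $n$. Applying Lemma \ref{lem:count} to each of the balls, with $\varepsilon=1/(2\kappa)$, we obtain for all but finitely many $\xi$ in the sequence:
$$
D(\xi)\le C_9|n(\xi)|^{1/(2\kappa)}\le C_{10}D(\xi)^{1/2}.
$$
This contradicts $D(\xi)\to\infty$.
\end{proof}

\begin{theorem}\label{th:three}
Let $d\ge2$, and let
$$
\frac{x_1^2}{a_1}+\dots+\frac{x_d^2}{a_d}=1,\qquad a_1>\dots>a_d>0,
$$
be an ellipsoid with algebraic $a_1,\dots,a_d$. Let $p$, $q$, $r$ be three points with algebraic coordinates, inside or on the ellipsoid, in general position. Then only finitely many billiard trajectories pass through all three points.
\end{theorem}

\begin{proof}
As in the proof of Theorem \ref{th:two}, we may fix $A_1$ and assume $g\ge1$. The set $\Lambda=\Lambda(p)\cup\Lambda(q)\cup\Lambda(r)$ consists of algebraic numbers. Let $c^1$ take the values $1$, $-1$, $0$, and let $c^2$ take the values $1$, $0$, $-1$, on $\Lambda(p)$, $\Lambda(q)$, $\Lambda(r)$ respectively. Each non-trivial linear combination of $c^1$ and $c^2$ is non-zero on the whole of $\Lambda(q)$ or on the whole of $\Lambda(r)$. Both sets have at least $d-1\ge g$ elements, so the system is admissible.

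By Lemma \ref{lem:relations}, every trajectory through $p$, $q$, $r$ gives one of the finitely many points from Proposition \ref{prop:finite}. By Lemma \ref{lem:caustics}, each of these points corresponds to finitely many trajectories.
\end{proof}

Taking $r$ on the boundary, we obtain the statement about two balls and a hole in every dimension.

\begin{example}{\rm
Let $x$ be a point with $x_1\cdots x_d\ne0$. Since $Q_z(sx,sx)=s^2Q_z(x,x)$, its distinct positive multiples within the ellipsoid are in general position. For instance, within the ellipsoid
$$
\frac{x_1^2}{40}+\frac{x_2^2}{30}+\frac{x_3^2}{20}=1,
$$
infinitely many trajectories pass through any two of the points $(1,1,1)$, $(2,2,2)$, $(3,3,3)$. Only finitely many of these trajectories are periodic, and only finitely many pass through the remaining point.}
\end{example}

\begin{example}{\rm
Some assumption on the position of the points is necessary in Theorem \ref{th:three}. Let $p$ be an interior point not lying on a coordinate hyperplane, and let $O$ be the centre. At $O$, the equality (\ref{eq:FGH}) reads $H=R$, so the caustics determine the direction up to finitely many choices. Therefore the proof of Proposition \ref{prop:infinite} applies, and infinitely many trajectories pass through $p$ and $O$. Every trajectory through $O$ is centrally symmetric, so all of them pass through $-p$ too.}
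\end{example}

\end{document}
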